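\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Spin}[1]{\widetilde{\mathfrak{S}}_{#1}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ChS}{\mathrm{Ch}^{\mathrm{spin}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\OP}{OP}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Row}{Row}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Spin Stanley formula as a square root]{Spin Stanley character formula as a square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

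\begin{document}

\begin{abstract}
We give a short proof of the formula of Matsumoto and \'Sniady for the irreducible spin characters of the symmetric groups. The generating series of its two sides have the same square and the same constant term, so they are equal. Only classical facts from textbooks are assumed.
\end{abstract}

\maketitle

Projective representations of the symmetric group $\Sym{n}$ come from ordinary representations of a double cover $\Spin{n}$. Those in which the non-trivial element of the kernel of $\Spin{n}\to\Sym{n}$ acts as $-1$ are called \emph{spin}. Schur \cite{Schur} described their characters by a table with rows indexed by the set $\SP_n$ of \emph{strict partitions} of $n$ (all parts distinct) and columns indexed by the set $\OP_n$ of \emph{odd partitions} of $n$ (all parts odd). We write $\widetilde{\phi}^\lambda(\pi)$ for the spin character, with the conventions of \cite{Ivanov,MS19}, and put
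\[ X^\lambda(\pi):=2^{\frac{\ell(\lambda)-\ell(\pi)}{2}}\ \widetilde{\phi}^\lambda(\pi)
\qquad\text{for } \lambda\in\SP_n,\ \pi\in\OP_n, \]
where $\ell(\cdot)$ is the number of parts. All we need to know about these numbers is Schur's formula \eqref{eq:schur} below, which the reader may take as their definition.

\medskip

Matsumoto and \'Sniady \cite{MS19,MS20} expressed the spin characters as sums over factorizations of a permutation, in which each orbit of the two factors carries the weight $\frac12$. \textbf{Our aim is a short and complete proof of their formula, based on the fact that the weight $\frac12$ per orbit amounts to taking a square root.}

\section{Normalized characters}

Let $\pi$ be a partition of $k$. The \emph{normalized linear character} of Kerov and Olshanski \cite{KO} and, for odd $\pi$, the \emph{normalized spin character} of Ivanov \cite{Ivanov} are
\[
\Ch_\pi(\mu):=m^{\downarrow k}\ \frac{\chi^\mu(\pi\cup 1^{m-k})}{\chi^\mu(1^m)},
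\qquad
\ChS_\pi(\lambda):=n^{\downarrow k}\ \frac{X^\lambda(\pi\cup 1^{n-k})}{X^\lambda(1^n)}.
\]
Here $\chi^\mu$ is the irreducible character of $\Sym{m}$ labelled by a Young diagram $\mu$ with $m$ boxes, $\lambda\in\SP_n$, and $n^{\downarrow k}=n(n-1)\cdots(n-k+1)$. The values are declared to be zero if $k>m$, respectively $k>n$. We do not distinguish between a partition $\pi$ of $k$ and a permutation of $[k]=\{1,\dots,k\}$ with cycle type $\pi$.

\section{Stanley character formulas}

We regard a Young diagram $\mu$ as the set of its boxes, each given by its coordinates (column, row). Let $\sigma_1,\sigma_2$ be permutations of the same finite set. A \emph{coloring} of $(\sigma_1,\sigma_2)$ compatible with $\mu$ assigns a column to each cycle of $\sigma_1$ and a row to each cycle of $\sigma_2$, so that for any two intersecting cycles the assigned column and row meet in a box of $\mu$. The number of such colorings is $N_{\sigma_1,\sigma_2}(\mu)$. We write $(-1)^{\sigma_1}$ for the sign of $\sigma_1$, and $|\sigma_1\vee\sigma_2|$ for the number of orbits of the group $\langle\sigma_1,\sigma_2\rangle$.

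\subsection{The linear formula}

The model for the spin formula is the identity
\begin{equation}
\label{eq:linear}
\Ch_\pi(\mu)=\sum_{\substack{\sigma_1,\sigma_2\in\Sym{k}\\ \sigma_1\sigma_2=\pi}}(-1)^{\sigma_1}\,N_{\sigma_1,\sigma_2}(\mu).
\end{equation}
It was conjectured by Stanley \cite{Stanley06} and proved by F\'eray \cite{Feray}; this form of it is due to F\'eray and \'Sniady \cite{FS}. We shall not assume it.

\subsection{The main result: the spin formula}

The \emph{double} of a strict partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ is the Young diagram with Frobenius coordinates
\[ D(\lambda)=(\lambda_1,\dots,\lambda_\ell\mid\lambda_1-1,\dots,\lambda_\ell-1). \]
For instance, $D(2,1)=(3,3)$ and $D(6,5,2)=(7,7,5,3,2,2)$.

\begin{theorem}[Matsumoto and \'Sniady \cite{MS19,MS20}]
\label{thm:main}
Let $\lambda$ be a strict partition and let $\pi\in\OP_k$. Then
\begin{equation}
\label{eq:main}
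\ChS_\pi(\lambda)=\sum_{\substack{\sigma_1,\sigma_2\in\Sym{k}\\ \sigma_1\sigma_2=\pi}}
\frac{(-1)^{\sigma_1}}{2^{|\sigma_1\vee\sigma_2|}}\ N_{\sigma_1,\sigma_2}\big(D(\lambda)\big).
\end{equation}
\end{theorem}

In Section~\ref{sec:spin} we square the generating series of the left-hand side, and in Section~\ref{sec:colorings} that of the right-hand side. Up to a constant factor, each square is the same translate of the Schur function $s_{D(\lambda)}$. Section~\ref{sec:proof} draws the conclusion.

\subsection{Comparison with earlier work}

The only earlier proof that we know is the one of \cite{MS19,MS20}. It quotes two results: the linear formula \eqref{eq:linear}, and an identity between $s_{D(\lambda)}$ and the square of the Schur $Q$-function $Q_\lambda$. It then proceeds in three stages. A comparison of coefficients, with separate treatment of the parts equal to $1$, gives a system of quadratic equations for the spin characters. This system is solved by enumerating binary trees. Finally \eqref{eq:linear} is substituted into the solution, and the resulting sum of Stirling numbers and double factorials is evaluated by specializing $\pi$.

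The point of the present proof is that \emph{the quadratic equations need not be solved}. The right-hand side of \eqref{eq:main} satisfies them too, because a set with $c$ orbits has $2^c$ invariant subsets (Lemma~\ref{lem:square}). This count replaces the last two stages. The first stage is replaced by the substitution $p_1\mapsto 1+p_1$ (Lemma~\ref{lem:translation}), which needs no case distinction.

The two quoted results remain behind the argument, but we prove what we need of them, in Lemmas~\ref{lem:double} and~\ref{lem:young}. Neither lemma is new. The first is the identity of \cite[III.8, Example~10]{Macdonald} and \cite{You}, with its classical determinantal proof. The second is \eqref{eq:linear} in the language of generating series; its proof condenses that of \cite[Section~2]{FS}, from which we take both the involution and the observation about supports. The only results used without proof are Schur's formula, Giambelli's formula, Frobenius' formula and the basic property of the Young symmetrizer. Each is stated where it is needed.

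The remaining ideas also have precedents. Translation of $p_1$ is a known way to generate normalized characters; see \cite{BD} for Jack characters. Lemma~\ref{lem:square} is an instance of the exponential formula \cite[Section~5.1]{EC2}. Square roots relate the KP and BKP hierarchies \cite{DJKM,You}, and Lee \cite{Lee} used this for spin Hurwitz numbers. The quadratic equations of Matsumoto and \'Sniady are the coefficientwise form of such a square, and the same authors apply the link between spin and linear characters to cumulants in \cite[Section~4]{MSrandom}.

\section{Spin characters in terms of Schur functions}
\label{sec:spin}

We work in the ring $\C[[p_1,p_3,p_5,\dots]]$. Symmetric functions are regarded as polynomials in the power sums $p_r$, and \emph{throughout we set $p_2=p_4=\dots=0$}. For a permutation $\sigma$ of a finite set $B$ let $p_\sigma:=\prod_c p_{|c|}$, the product over the cycles of $\sigma$. This vanishes if $\sigma$ has a cycle of even length, so such permutations are left out of the sums which involve spin characters.

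For a polynomial $F$ put $F^+:=F(1+p_1,p_3,p_5,\dots)$. The map $F\mapsto F^+$ is a ring homomorphism. In $p_\sigma^+$ each fixed point of $\sigma$ contributes a factor $1+p_1$, and expanding these factors gives
\begin{equation}
\label{eq:plus}
p_\sigma^+=\sum_{K:\ \supp\sigma\subseteq K\subseteq B}p_{\sigma|_K},
\end{equation}
where $\supp\sigma$ is the set of points moved by $\sigma$.

We recall Schur's definition of the $Q$-functions. Let
\[
\sum_{r\ge0}q_r\,u^r=\exp\sum_{r\text{ odd}}\frac{p_r\,u^r}{r},
\qquad
Q_{a,b}=q_aq_b+2\sum_{i=1}^{b}(-1)^i\,q_{a+i}\,q_{b-i}.
\]
The first series is inverted by $u\mapsto-u$, so $Q_{a,b}=-Q_{b,a}$ for $a,b\ge1$. For $\lambda=(\lambda_1,\dots,\lambda_\ell)\in\SP_n$ take the column vector $v=(q_{\lambda_i})_{i\le\ell}$ and the skew-symmetric matrices
\[
A=\big(Q_{\lambda_i,\lambda_j}\big)_{i,j\le\ell},
\qquad
A'=\begin{pmatrix}A&v\\-v^T&0\end{pmatrix}.
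\]
Then $Q_\lambda$ is the Pfaffian of whichever of $A$, $A'$ has even order. \emph{Schur's formula} \cite{Schur}, \cite[III.8]{Macdonald} states that
\begin{equation}
\label{eq:schur}
Q_\lambda=\frac{1}{n!}\sum_{\sigma\in\Sym{n}}X^\lambda(\sigma)\,p_\sigma .
\end{equation}
(To recover the normalization of \cite{Macdonald,MS19}, replace each $p_r$ by $2p_r$.)

\begin{lemma}
\label{lem:translation}
For $\lambda\in\SP_n$ we have
\[
\cS:=\sum_{k\ge0}\frac1{k!}\sum_{\pi\in\Sym{k}}\ChS_\pi(\lambda)\,p_\pi
=\frac{n!}{X^\lambda(1^n)}\ Q_\lambda^+ .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:plus} to each term of \eqref{eq:schur}. The $\binom nk$ sets $K\subseteq[n]$ of size $k$ contribute equally, so
\[
n!\,Q_\lambda^+=\sum_{k=0}^n\frac{n^{\downarrow k}}{k!}\sum_{\pi\in\Sym{k}}X^\lambda(\pi\cup1^{n-k})\,p_\pi
=X^\lambda(1^n)\,\cS. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:double}
For a strict partition $\lambda$ with $\ell$ parts, $Q_\lambda^2=2^{\ell}\,s_{D(\lambda)}$.
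\end{lemma}

\begin{proof}
\emph{Giambelli's formula} \cite[I.3, Example~9]{Macdonald} gives
\[
s_{D(\lambda)}=\det\big(s_{(\lambda_i\mid\lambda_j-1)}\big)_{i,j\le\ell},
\qquad
s_{(a\mid b-1)}=\sum_{i=1}^b(-1)^{i-1}h_{a+i}\,e_{b-i}.
\]
Since the even power sums vanish, the complete and elementary symmetric functions satisfy $h_r=e_r=q_r$. Hence $2s_{(a\mid b-1)}=q_aq_b-Q_{a,b}$, and
\[
2^\ell s_{D(\lambda)}=\det(vv^T-A)=\det(vv^T+A)
=\det\begin{pmatrix}A&v\\-v^T&1\end{pmatrix}=\det A+\det A'.
\]
Here we transposed, took a Schur complement, and used linearity in the last column. Of the skew-symmetric matrices $A$ and $A'$, the one of odd order has determinant $0$ and the other has determinant $Q_\lambda^2$.
\end{proof}

\section{Colorings in terms of Schur functions}
\label{sec:colorings}

Fix a Young diagram $\mu$. For a number $t$ define
\[
\cM_t:=\sum_{k\ge0}\frac1{k!}\sum_{\sigma_1,\sigma_2\in\Sym{k}}
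t^{|\sigma_1\vee\sigma_2|}\ w(\sigma_1,\sigma_2),
\]
where $w(\sigma_1,\sigma_2):=(-1)^{\sigma_1}N_{\sigma_1,\sigma_2}(\mu)\,p_{\sigma_1\sigma_2}$. The $k$-th term is homogeneous of degree $k$ if $\deg p_r=r$. Thus $\cM_t$ is a well-defined power series, with constant term $1$.

\begin{lemma}
\label{lem:square}
$\cM_{1/2}^{\,2}=\cM_1$.
\end{lemma}

\begin{proof}
The weight $2^{-|\sigma_1\vee\sigma_2|}\,w(\sigma_1,\sigma_2)$ does not depend on the labelling of the ground set. If both permutations preserve a subset $K$, this weight is the product of the weights of their restrictions to $K$ and to its complement. The product rule for exponential generating series therefore gives
\[
\cM_{1/2}^{\,2}=\sum_{k\ge0}\frac1{k!}\sum_{K\subseteq[k]}\
\sum_{\substack{\sigma_1,\sigma_2\in\Sym{k}\\ \sigma_1(K)=\sigma_2(K)=K}}
2^{-|\sigma_1\vee\sigma_2|}\ w(\sigma_1,\sigma_2).
\]
The sets $K$ preserved by a given pair are the unions of its orbits. There are $2^{|\sigma_1\vee\sigma_2|}$ of them, so the powers of $2$ cancel.
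\end{proof}

\begin{lemma}
\label{lem:young}
$\cM_1$ is a scalar multiple of $s_\mu^+$.
\end{lemma}

\begin{proof}
Let $\Col$ and $\Row$ be the groups of permutations of the boxes of $\mu$ which preserve each column and each row, respectively. The \emph{Young symmetrizer}
\[ y=\sum_{\alpha\in\Col,\ \beta\in\Row}(-1)^\alpha\,\alpha\beta \]
generates a minimal left ideal with character $\chi^\mu$ \cite[Theorem~4.3 and Exercise~4.4]{FH}, so $\chi^\nu(y)=0$ for $\nu\ne\mu$. By \emph{Frobenius' formula} $p_\sigma=\sum_\nu\chi^\nu(\sigma)s_\nu$ \cite[I.7]{Macdonald} we get
\[
Y:=\sum_{\alpha\in\Col,\ \beta\in\Row}(-1)^\alpha\,p_{\alpha\beta}=\chi^\mu(y)\,s_\mu .
\]
We shall show that $\cM_1=Y^+$.

A coloring of $\sigma_1,\sigma_2\in\Sym{k}$ compatible with $\mu$ is the same as a map $f=(f_1,f_2)\colon[k]\to\mu$ with $f_1\circ\sigma_1=f_1$ and $f_2\circ\sigma_2=f_2$. Hence
\[
\cM_1=\sum_{k\ge0}\frac1{k!}\sum_{f\colon[k]\to\mu}\
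\sum_{\substack{\sigma_1,\sigma_2\in\Sym{k}\\ f_1\circ\sigma_1=f_1,\ f_2\circ\sigma_2=f_2}}
(-1)^{\sigma_1}\,p_{\sigma_1\sigma_2}.
\]
If $f$ is not injective, then $f\circ\tau=f$ for some transposition $\tau$. The involution $(\sigma_1,\sigma_2)\mapsto(\sigma_1\tau,\tau\sigma_2)$ preserves the range of the inner sum and negates each summand, so this sum is zero.

Each set $K\subseteq\mu$ of size $k$ is the image of $k!$ injective maps $f$. Each of these identifies the pairs $(\sigma_1,\sigma_2)$ of the inner sum with the pairs $(\alpha,\beta)\in\Col\times\Row$ supported in $K$. Therefore
\[
\cM_1=\sum_{\alpha\in\Col,\ \beta\in\Row}(-1)^\alpha
\sum_{K:\ \supp\alpha\,\cup\,\supp\beta\,\subseteq K\subseteq\mu}p_{(\alpha\beta)|_K}.
\]
If $\alpha\beta$ fixes a box $b$, then $\beta(b)=\alpha^{-1}(b)$ lies both in the row and in the column of $b$, so it equals $b$. Thus $\supp\alpha\cup\supp\beta=\supp\alpha\beta$, and by \eqref{eq:plus} the last inner sum is $p_{\alpha\beta}^+$.
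\end{proof}

\section{Proof of the spin formula}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mu=D(\lambda)$. Lemmas~\ref{lem:square}, \ref{lem:young}, \ref{lem:double} and~\ref{lem:translation}, in this order, give
\[
\cM_{1/2}^{\,2}=\cM_1=c\ s_{D(\lambda)}^+=c'\,\big(Q_\lambda^+\big)^2=c''\,\cS^2
\]
for some scalars $c,c',c''$. Both $\cM_{1/2}$ and $\cS$ have constant term $1$. It follows that $c''=1$ and that $\cM_{1/2}+\cS$ is invertible. Hence $\cS=\cM_{1/2}$.

Both sides of \eqref{eq:main} depend only on the cycle type of $\pi$. So for $\pi\in\OP_k$ the coefficients of $p_\pi$ in $\cS$ and in $\cM_{1/2}$ are the left-hand and the right-hand side of \eqref{eq:main}, each multiplied by the proportion of permutations in $\Sym{k}$ which have cycle type $\pi$. The two sides are therefore equal.
\end{proof}

\begin{example}
For $\lambda=(2,1)$ we have $Q_\lambda=\frac16(p_1^3-4p_3)$, so $\cS=(1+p_1)^3-4p_3$ and $\ChS_3(\lambda)=-12$. The double $D(\lambda)$ is a rectangle with three columns and two rows. The six factorizations of a $3$-cycle each have one orbit, and the right-hand side of \eqref{eq:main} is $\frac12(54+24+6-3\cdot36)=-12$.
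\end{example}

\begin{remark}
The intermediate results of \cite{MS19} can be read off afterwards. Let $\cL$ be defined like $\cS$, with $\Ch_\pi\big(D(\lambda)\big)$ in place of $\ChS_\pi(\lambda)$. The computation of Lemma~\ref{lem:translation}, applied to $s_{D(\lambda)}$, together with Lemma~\ref{lem:double} shows that $\cL=\cS^2$. Coefficient by coefficient, this is \cite[Theorem~3.1]{MS19}. The binomial series for $\cS=\big(1+(\cL-1)\big)^{1/2}$ gives \cite[Theorem~4.1]{MS19}, whose double factorials come from
\[ \big(\tfrac12\big)^{\downarrow j}=(-1)^{j-1}\,2^{-j}\,(2j-3)!!\qquad\text{for } j\geq 1. \]
\end{remark}

\end{document}
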